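\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mt}{\mathbb{T}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\tb}{\tilde b}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{Optimal Sobolev thresholds for the stability of a constant magnetic field in incompressible MHD with a single dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
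\maketitle

\begin{abstract}
We study the incompressible MHD equations on $\mt^n$ with viscosity or magnetic diffusion, but not both, near a constant magnetic field of Diophantine exponent $r$. Xie, Jiu and Liu proved asymptotic stability in $H^m$ for $m>3r+3$. Bie, Fang and Zhou proved it for integers $m>2r+3+\frac n2$ (viscosity only) and $m>2r+4+\frac n2$ (magnetic diffusion only). We determine the optimal thresholds. For $n\ge3$ they are $r+1$ with viscosity only and $2r+3$ with magnetic diffusion only, and for $n=2$ the latter drops to $r+2$. Above the threshold, small solutions are global and decay at the linear rate. Below it, arbitrarily small smooth data produce solutions that become arbitrarily large in $H^m$. In the remaining case, $n=2$ with viscosity only, every nonzero constant field is stable in $H^m$ for $m>2$, with no arithmetic or symmetry assumption.
\end{abstract}

\noindent{\bf MSC(2020):} 35A01, 35B35, 35Q35, 76E25, 76W05.

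\noindent{\bf Keywords:} Incompressible MHD equations, stability, decay estimates, small divisors, norm growth.

\section{Introduction}

Let $n\ge2$ and $\mt^n=(\mr/2\pi\mz)^n$. A conducting incompressible fluid with velocity $u$, magnetic field $H$ and total pressure $P$ obeys
\[
\partial_tu-\mu\Delta u+u\cdot\nabla u+\nabla P=H\cdot\nabla H,\qquad
\partial_tH-\nu\Delta H+u\cdot\nabla H=H\cdot\nabla u,
\]
with $\nabla\cdot u=\nabla\cdot H=0$. Throughout, $(\mu,\nu)$ is $(1,0)$ or $(0,1)$, so one of the two unknowns is not diffused. For a constant $\tb\in\mr^n\setminus\{0\}$, the substitution $H=\tb+b$ gives
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\partial_tu-\mu\Delta u+u\cdot\nabla u+\nabla P=\tb\cdot\nabla b+b\cdot\nabla b,\\
\partial_tb-\nu\Delta b+u\cdot\nabla b=\tb\cdot\nabla u+b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{array}\right.
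\end{equation}
\emph{All data in this paper are real, divergence free and of zero mean.} The evolution preserves these properties.

Following Lin and Zhang \cite{LZ}, many authors have used the background field to compensate for the missing diffusion. For $(\mu,\nu)=(1,0)$ on $\mr^2$, see \cite{RWXZ,Zh,DPZ}. On the torus with $\tb$ along a coordinate axis, global results under symmetry assumptions are given in \cite{PZZ,JXY}. Cai, Han and Zhao \cite{CHZ} treat horizontal, possibly sheared, fields on $\mt^2$ without symmetry, for $(\mu,\nu)=(1,0)$ and data in $H^a\times H^{a+1}$ with an integer $a\ge3$. A second line of work imposes an arithmetic hypothesis.

\smallskip\noindent{\bf Diophantine condition.} We write $\tb\in\D_r$ if
\[
\inf_{k\in\mz^n\setminus\{0\}}|k|^r|\tb\cdot k|>0 .
\]
By Dirichlet's theorem this forces $r\ge n-1$. Almost every $\tb$ lies in $\D_r$ for all $r>n-1$, and by Khintchine's theorem almost no $\tb$ lies in $\D_{n-1}$ (see \cite{Sch}). We call $\tb$ \emph{nonresonant} if $\tb\cdot k\neq0$ for all $k\in\mz^n\setminus\{0\}$.

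\smallskip
For $\tb\in\D_r$, Chen, Zhang and Zhou \cite{CZZ} proved stability in $H^{4r+7}(\mt^3)$, and Zhai \cite{Zhai} obtained a two-dimensional result. The best general results known to us are the following, both stated for $r>n-1$.

\smallskip\noindent{\bf Theorem [Xie--Jiu--Liu, \cite{XJL}].} {\it If $m>3r+3$, small $H^m$ data generate global solutions of \eqref{mhd} that stay small in $H^m$ and decay in $H^s$ like $t^{-\frac{m-s}{2r+2}}$ for $r+1\le s\le m$.}

\smallskip\noindent{\bf Theorem [Bie--Fang--Zhou, \cite{BFZ}].} {\it The same holds, for $0\le s\le m$, if $m$ is an integer with $m>2r+3+\frac n2$ when $(\mu,\nu)=(1,0)$, or $m>2r+4+\frac n2$ when $(\mu,\nu)=(0,1)$.}

\smallskip
These theorems leave three questions open. The second was asked in \cite{XJL} for global well-posedness, and the third was raised in \cite{BFZ}.
\begin{enumerate}
\item How much regularity makes the linearized velocity gradient integrable in time?
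\item What is the least $m$ for which \eqref{mhd} is stable in $H^m$?
\item Can the Diophantine condition be dropped?
\end{enumerate}
We begin with the linear estimate, which explains the exponents that follow.

\begin{theorem}\label{thm:lin}
Let $\tb\in\D_r$, and let $(U,B)$ solve \eqref{mhd} with the quadratic terms removed. Then
\[
\int_0^\infty\|\nabla U\|_{L^\infty}\dd t\le C\|(U_0,B_0)\|_{H^m}
\]
if $(\mu,\nu)=(1,0)$ and $m>r+1$, or if $(\mu,\nu)=(0,1)$ and $m>2r+3$. If $(\mu,\nu)=(0,1)$ and $m>r+2$, the same bound holds with $\tb\cdot\nabla U$ in place of $\nabla U$.
\end{theorem}

Our main theorem says that the nonlinear problem requires no additional regularity.

\begin{theorem}\label{thm:main}
Let $m\in\mr$ and assume one of the following:
\[
\begin{array}{lllll}
\text{(A)}& n\ge3,&(\mu,\nu)=(1,0),&\tb\in\D_r,& m>r+1;\\
\text{(B)}& n\ge3,&(\mu,\nu)=(0,1),&\tb\in\D_r,& m>2r+3;\\
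\text{(C)}& n=2,&(\mu,\nu)=(0,1),&\tb\in\D_r,& m>r+2;\\
\text{(D)}& n=2,&(\mu,\nu)=(1,0),&\tb\ne0\text{ arbitrary},& m>2.
\end{array}
\]
There are $\eps_0,C>0$ such that, if $\eps:=\|(u_0,b_0)\|_{H^m}\le\eps_0$, then \eqref{mhd} has a unique solution $(u,b)\in C([0,\infty);H^m)$, and
\[
\sup_{t\ge0}\|(u,b)(t)\|_{H^m}\le C\eps .
\]
In (A)--(C), and in (D) whenever $\tb\in\D_r$, we also have
\begin{equation}\label{decay}
\|(u,b)(t)\|_{H^s}\le C\eps\,(1+t)^{-\frac{m-s}{2r+2}},\qquad 0\le s\le m,\quad t\ge0 .
\end{equation}
\end{theorem}

The thresholds in (A)--(C) cannot be lowered.

\begin{theorem}\label{thm:inst}
Let $r\ge0$, let $\tb\notin\D_r$ be nonresonant, and assume one of the following:
\[
\begin{array}{llll}
\text{(A$'$)}& n\ge3,&(\mu,\nu)=(1,0),&0<m\le r+1;\\
\text{(B$'$)}& n\ge3,&(\mu,\nu)=(0,1),&0<m\le 2r+3;\\
\text{(C$'$)}& n=2,&(\mu,\nu)=(0,1),&2<m\le r+2.
\end{array}
\]
For every $\delta>0$ there are smooth data with $\|(u_0,b_0)\|_{H^m}\le\delta$ whose smooth solution satisfies $\|(u,b)(t)\|_{H^m}\ge1/\delta$ at some time $t$ of its lifespan.
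\end{theorem}

For $m>\frac n2+1$, call $\tb$ \emph{$H^m$-stable} if the zero solution of \eqref{mhd} is Lyapunov stable in $H^m$. The last two theorems give the following at once.

\begin{corollary}\label{cor}
Let $\tb$ be nonresonant, $r_*=\inf\{r:\tb\in\D_r\}\in[n-1,\infty]$, and $m>\frac n2+1$. Define $m_*$ by the table.
\[
\begin{array}{c|ccc}
 & n\ge3,\ (\mu,\nu)=(1,0) & n\ge3,\ (\mu,\nu)=(0,1) & n=2,\ (\mu,\nu)=(0,1)\\ \hline
m_* & r_*+1 & 2r_*+3 & r_*+2
\end{array}
\]
Then $\tb$ is $H^m$-stable if $m>m_*$ and is not if $m<m_*$. For almost every $\tb$, $H^m$-stability holds \emph{if and only if} $m>n$, $m>2n+1$ and $m>3$, respectively.
\end{corollary}

\begin{remark}
For almost every $\tb\in\mr^3$, the requirement $m>9$ of \cite{XJL}, and the requirements $m\ge9$ and $m\ge10$ of \cite{BFZ}, become $m>3$ with viscosity only and $m>7$ with magnetic diffusion only. For almost every $\tb\in\mr^2$, the requirement $m>6$ of \cite{XJL} becomes $m>2$ and $m>3$, respectively.
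\end{remark}

\begin{remark}
The answer to the third question is yes in case (D). In the other three settings it is no: a nonresonant field that lies in no $\D_r$ is not $H^m$-stable for any $m$.
\end{remark}

\begin{remark}
We do not decide the endpoint $m=m_*$ for the null set of fields with $\tb\in\D_{r_*}$, nor the range $m\le2$ in (D). Theorem \ref{thm:inst} concerns loss of stability and does not assert blow-up. For $n\ge3$ the solutions we construct are global.
\end{remark}

\noindent{\bf Methodology.} The slow mode at frequency $k$ is damped at the rate $\gamma_k^2$, where $\gamma_k=|\tb\cdot k|/|k|$. The earlier proofs use $\gamma_k\gtrsim|k|^{-r-1}$ for each $k$ separately. Very few frequencies come close to this bound, however, because the numbers $\tb\cdot k$ are well separated. This observation is due to R\"ussmann \cite{Ru}, and it removes the loss of $\frac n2$ derivatives. Together with an energy estimate it settles (B).

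In (A) and (C) we estimate Fourier $\ell^1$ norms by Duhamel's formula, as in \cite{BFZ}. Applied from time zero, the formula loses a derivative in the transport term. We therefore restart it on each dyadic time interval, where half of the regularity suffices, and we apply it at two consecutive levels of regularity. The lower level recovers the lost derivative. In (A) this needs a bilinear small-divisor estimate, \eqref{sd3} below.

Several other ingredients are borrowed. The energy with a cross term comes from \cite{CZZ,XJL}, and decay by interpolation is used in \cite{CZZ,XJL,BFZ}. The fact that in the plane each nonlinear term carries a derivative in the damped direction is familiar from \cite{RWXZ,Zh,DPZ,El}. For the instability we place a wave packet, almost constant along field lines, on a slowly relaxing shear. This draws on the short-wave method \cite{FV,Ko} and on two-and-a-half-dimensional solutions \cite{Yu,BFV}.

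Section 2 contains the small-divisor and product estimates. Sections 3, 4 and 5 prove Theorems \ref{thm:lin}, \ref{thm:main} and \ref{thm:inst}.

\section{Preliminaries}

We use normalized measure on $\mt^n$ and write $\hat f_k$ for Fourier coefficients. All frequency sums run over nonzero lattice points. For $s\in\mr$ put
\[
\|f\|_s^2=\sum_k|k|^{2s}|\hat f_k|^2,\qquad [f]_s=\sum_k|k|^s|\hat f_k|,
\]
and let $\langle\cdot,\cdot\rangle_s$ be the inner product of $\|\cdot\|_s$. We take $\|\cdot\|_s$ as the $H^s$ norm of mean-zero fields. Both families increase with $s$, and $[f]_s\le C\|f\|_{s+\sigma}$ if $\sigma>\frac n2$.

Let $R$ be the Fourier multiplier with symbol $\gamma_k=|\tb\cdot k|/|k|\le|\tb|$, and put $\kappa=r+1$. If $\tb\in\D_r$, then $\kappa\ge n\ge2$ and $\gamma_k\ge c|k|^{-\kappa}$. In Sections 2--4, the constants $C,c>0$ depend only on $n$, $\tb$ and the exponents involved. Convolution sums are bounded by Young's inequalities $\ell^1*\ell^2\subset\ell^2$ and $\ell^1*\ell^1\subset\ell^1$ without further comment.

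\begin{lemma}\label{lem:sd}
Let $\tb\in\D_r$, $\rho>\kappa$ and $s\in\mr$. For $f$ of zero mean,
\begin{align}
[f]_s&\le C\|Rf\|_{s+\rho},\label{sd1}\\
[R^{-1/2}f]_s&\le C\|f\|_{s+\rho/2},\label{sd2}\\
[f\otimes f]_{-1}&\le C[f]_0\|Rf\|_{\rho-1}.\label{sd3}
\end{align}
\end{lemma}

\begin{proof}
For $N\ge1$, the numbers $\tb\cdot k$ with $|k|\le N$, including $k=0$, are at mutual distance at least $cN^{-r}$. There are at most $(3N)^n$ of them. Hence
\[
\sum_{0<|k|\le N}|\tb\cdot k|^{-1}\le CN^r\log(2N).
\]
Summing over dyadic shells shows that $(|k|^{-\rho}\gamma_k^{-1})_k$ belongs to $\ell^1\subset\ell^2$. The Cauchy--Schwarz inequality gives \eqref{sd1} and \eqref{sd2}.

By symmetry, $[f\otimes f]_{-1}\le2\sum|k|^{-1}|\hat f_p||\hat f_q|$, where $k=p+q$ and the sum is restricted to $|\tb\cdot p|\ge|\tb\cdot q|$. The terms with $|k|\ge|p|$ contribute at most $2[f]_{-1}[f]_0$, and \eqref{sd1} applies. For the terms with $|k|<|p|$ we use $\gamma_k|k|\le2\gamma_p|p|$ and $\rho>2$ to get
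\[
|k|^{-1}\le2\gamma_p|p|\,\gamma_k^{-1}|k|^{-2}\le2\gamma_p|p|^{\rho-1}\,\gamma_k^{-1}|k|^{-\rho}.
\]
For fixed $q$, the Cauchy--Schwarz inequality bounds the sum over $p$ by $C|\hat f_q|\|Rf\|_{\rho-1}$. Summing over $q$ proves \eqref{sd3}.
\end{proof}

In the next two lemmas, $K=\max(|p|,|q|)$ and $L=\min(|p|,|q|)$.

\begin{lemma}
Let $s\ge0$, and let $f,g$ be real and of zero mean. Then
\begin{equation}\label{prod}
\|f\otimes g\|_s\le C\big([f]_0\|g\|_s+[g]_0\|f\|_s\big),\qquad
[f\otimes g]_s\le C\big([f]_0[g]_s+[g]_0[f]_s\big).
\end{equation}
If moreover $\nabla\cdot f=0$, then
\begin{align}
|\langle f\cdot\nabla g,g\rangle_s|&\le C\sum_{p+q+k=0,\ |q|\le|k|}|\hat f_p\cdot q|\,|p|\,|k|^{2s-1}|\hat g_q||\hat g_k|\label{tr1}\\
&\le C[f]_1\|g\|_s^2+C\min\big\{[g]_1\|f\|_s,\ [g]_0\|f\|_{s+1}\big\}\|g\|_s.\label{tr2}
\end{align}
\end{lemma}

\begin{proof}
The bounds \eqref{prod} follow from $|p+q|^s\le C(|p|^s+|q|^s)$. If $p+q+k=0$, then $\hat f_p\cdot k=-\hat f_p\cdot q$. Exchanging $q$ and $k$ therefore gives
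\[
\langle f\cdot\nabla g,g\rangle_s=\sum_{p+q+k=0,\ |q|<|k|}\ii(\hat f_p\cdot q)(\hat g_q\cdot\hat g_k)\big(|k|^{2s}-|q|^{2s}\big).
\]
The last factor is at most $C|p||k|^{2s-1}$, which proves \eqref{tr1}. In this sum $K/2\le|k|\le2K$, so
\begin{equation}\label{weight}
|p||q||k|^{2s-1}\le CLK^s|k|^s .
\end{equation}
Treating $|p|\le|q|$ and $|q|<|p|$ separately yields \eqref{tr2}.
\end{proof}

\begin{lemma}
Let $n=2$, $\tb\ne0$ and $s\ge0$. For real, divergence-free $f,g$ of zero mean,
\begin{align}
\|f\cdot\nabla f\|_s&\le C\big([Rf]_0\|f\|_{s+1}+[f]_0\|Rf\|_{s+1}\big),\label{n1}\\
\|f\cdot\nabla f\|_{s-1}&\le C\big([Rf]_1\|f\|_s+[f]_1\|Rf\|_s\big),\label{n2}\\
|\langle f\cdot\nabla f,f\rangle_s|&\le C\big([Rf]_1\|f\|_s+[f]_1\|Rf\|_s\big)\|f\|_s,\label{n3}\\
|\langle f\cdot\nabla g,g\rangle_s|+|\langle g\cdot\nabla f,g\rangle_s|&\le C\big([Rf]_1\|g\|_s+[f]_1\|Rg\|_s\big)\|g\|_s\notag\\
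&\quad+C\|f\|_{s+1}\big([Rg]_0\|g\|_s+[g]_0\|Rg\|_s\big),\label{n4}\\
[f\cdot\nabla g]_0&\le C\big([Rf]_1[g]_1+[f]_1[Rg]_1\big),\label{n5}\\
[R(f\cdot\nabla f)]_{-1}&\le C[R^2f]_0\|f\|_2.\label{n6}
\end{align}
\end{lemma}

\begin{proof}
Let $k=\pm(p+q)$. We have $|\hat f_p\cdot q|=|\hat f_p|\,|p\times q|/|p|$ and $|p\times q|=|p\times k|=|q\times k|$. Computing in the frame $\tb,\tb^\perp$ gives $|p\times q|\le C|p||q|(\gamma_p+\gamma_q)$. Therefore
\begin{equation}\label{null}
|\hat f_p\cdot q|\le C|\hat f_p|\min\Big\{|q|(\gamma_p+\gamma_q),\ \ |k|(\gamma_p+\gamma_k),\ \ \frac{|q||k|}{|p|}(\gamma_q+\gamma_k)\Big\}.
\end{equation}
The first entry gives \eqref{n5} directly. It gives \eqref{n1} because $|k|^s|q|\le CK^{s+1}$. It gives \eqref{n2} because $K\le|k|+L\le2|k|L$, so that $|k|^{s-1}|q|\le CLK^s$. Combined with \eqref{tr1} and \eqref{weight}, it gives \eqref{n3}.

For $\langle f\cdot\nabla g,g\rangle_s$ we start from \eqref{tr1}. We use the first entry of \eqref{null} if $|p|\le|q|$ and the third otherwise. The weights multiplying $|\hat f_p||\hat g_q||\hat g_k|$ are then at most
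\[
C(\gamma_p+\gamma_q)|p||q|^s|k|^s\qquad\text{and}\qquad C(\gamma_q+\gamma_k)|p|^{s+1}|k|^s .
\]
For $|\langle g\cdot\nabla f,g\rangle_s|\le\sum|\hat g_p\cdot q||\hat f_q||\hat g_k||k|^{2s}$ we use the first entry if $|q|\le|p|$ and the second otherwise. The weights multiplying $|\hat g_p||\hat f_q||\hat g_k|$ are at most
\[
C(\gamma_p+\gamma_q)|q||p|^s|k|^s\qquad\text{and}\qquad C(\gamma_p+\gamma_k)|q|^{s+1}|k|^s .
\]
This proves \eqref{n4}.

Finally, $\gamma_k|k|\le K(\gamma_p+\gamma_q)$. The first entry of \eqref{null}, symmetry, and $K\le|k|+|q|$ give
\[
[R(f\cdot\nabla f)]_{-1}\le C\sum_p\gamma_p^2|\hat f_p|\sum_{q\ne-p}\Big(1+\frac{|q|^2}{|p+q|^2}\Big)|\hat f_q| .
\]
The inner sum is at most $C\|f\|_2$, since $\sum_k|k|^{-4}<\infty$.
\end{proof}

We also use the standard local theory given by the energy method (see \cite[Chapter 3]{MB} for the method). For $m>\frac n2+1$, system \eqref{mhd} has a unique maximal solution in $C([0,T^*);H^m)$. It is smooth if the data are smooth, and $T^*=\infty$ if its $H^m$ norm stays bounded.

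\section{Linear stability}

\subsection{Integral representation}

Let $\mathbb P$ be the Leray projection, and put
\[
\mathcal N_u=\mathbb P(b\cdot\nabla b-u\cdot\nabla u),\qquad \mathcal N_b=b\cdot\nabla u-u\cdot\nabla b .
\]
We denote the diffused unknown by $v$ and the other by $w$:
\[
(v,w,F,G)=\begin{cases}(u,b,\mathcal N_u,\mathcal N_b)&\text{if }(\mu,\nu)=(1,0),\\ (b,u,\mathcal N_b,\mathcal N_u)&\text{if }(\mu,\nu)=(0,1).\end{cases}
\]
In both cases \eqref{mhd} reads
\begin{equation}\label{vw}
\partial_tv-\Delta v=\tb\cdot\nabla w+F,\qquad \partial_tw=\tb\cdot\nabla v+G .
\end{equation}
Fix $k\neq0$ and put $a=\tb\cdot k$. Let $z_\pm=\frac12\big(-|k|^2\pm\sqrt{|k|^4-4a^2}\big)$ and $\phi(t)=\int_0^t\e^{z_+(t-\tau)}\e^{z_-\tau}\dd\tau$. Then $\phi''+|k|^2\phi'+a^2\phi=0$, with $\phi(0)=0$ and $\phi'(0)=1$. Hence the linear propagator acting on $(\hat v_k,\hat w_k)$ is
\begin{equation}\label{prop}
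\begin{pmatrix}\phi'&\ii a\phi\\ \ii a\phi&\phi'+|k|^2\phi\end{pmatrix}
=\begin{pmatrix}\e^{z_-t}+z_+\phi&\ii a\phi\\ \ii a\phi&\e^{z_+t}-z_+\phi\end{pmatrix}.
\end{equation}

\subsection{Spectral analysis}

\begin{lemma}\label{lem:mode}
Let $(v,w)$ solve \eqref{vw}, with arbitrary $F$ and $G$, on an interval $I=[t_0,t_1]$ of length at most $T$. Put $\tau_k=\min(T,\gamma_k^{-2})$. Then
\begin{equation}\label{mode}
\int_I\big(|k||\hat v_k|+\gamma_k|\hat w_k|\big)\dd t\le\frac C{|k|}\Big(|\hat v_k(t_0)|+\int_I|\hat F_k|\dd t\Big)+C\gamma_k\tau_k\Big(|\hat w_k(t_0)|+\int_I|\hat G_k|\dd t\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\operatorname{Re}z_-\le-|k|^2/2$, so $|z_+|=a^2/|z_-|\le2\gamma_k^2$. If the roots are real, then $|z_-|\le|k|^2$ and $z_+\le-\gamma_k^2$. Otherwise $\operatorname{Re}z_+=-|k|^2/2\le-\gamma_k^2/(2|\tb|^2)$. Thus, in $L^1(0,T)$,
\[
\|\e^{z_-t}\|_{L^1}\le2|k|^{-2},\qquad\|\e^{z_+t}\|_{L^1}\le C\tau_k,\qquad\|\phi\|_{L^1}\le C\tau_k|k|^{-2}.
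\]
Since $\gamma_k^2\tau_k\le1$, the diagonal entries of \eqref{prop} have $L^1(0,T)$ norms at most $C|k|^{-2}$ and $C\tau_k$, respectively. The off-diagonal entries have norm at most $C\gamma_k\tau_k/|k|$. Duhamel's formula from time $t_0$ and Fubini's theorem give \eqref{mode}.
\end{proof}

\subsection{Proof of the linear stability result}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Take $F=G=0$ and let $T\to\infty$ in \eqref{mode}:
\[
\int_0^\infty\big(|k||\hat v_k|+\gamma_k|\hat w_k|\big)\dd t\le C\gamma_k^{-1}\big(|\hat v_k(0)|+|\hat w_k(0)|\big).
\]
Multiply by $|k|^j$, sum over $k$, and apply \eqref{sd1}. This bounds $\int_0^\infty([v]_{j+1}+[Rw]_j)\dd t$ by $C\|(U_0,B_0)\|_{j+\rho}$ for any $\rho>\kappa$. The three assertions are the cases $j=0$, $j=\kappa+1$ and $j=1$. For the second we also use $[w]_1\le C[Rw]_{\kappa+1}$.
\end{proof}

\section{Nonlinear stability}

We work with the Galerkin approximations of \eqref{vw}, in which the data, $F$ and $G$ are projected onto a ball of frequencies. They are smooth, and they are global by the $L^2$ energy identity. The projection does not change inner products with $v$ or $w$, and it does not increase any Fourier coefficient in modulus. We therefore omit it from the notation, and all constants are independent of the ball. We may assume $0<\eps\le1$.

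\subsection{A priori estimates}

Set
\[
E_s=\|u\|_s^2+\|b\|_s^2,\qquad Q_s=\|v\|_{s+1}^2+\|Rw\|_s^2,\qquad W=[u]_0+[b]_0,
\]
and
\[
\Phi=\begin{cases}[u]_1+W^2&\text{in (A) and (B)},\\ [Ru]_1+[u]_1^2+W^2&\text{in (C)},\\ [Ru]_1+[u]_1^2+[Rb]_1^2&\text{in (D)}.\end{cases}
\]
In this subsection we assume that, for some $T_*>0$ and a small fixed $\eps_1>0$,
\begin{equation}\label{boot}
\sup_{[0,T_*]}E_m\le\eps_1^2,\qquad\int_0^{T_*}\Phi\dd t\le1 .
\end{equation}

\begin{lemma}\label{lem:energy}
For $s\in\{0,m\}$ there is a functional $\mathcal E_s$ with $\frac12E_s\le\mathcal E_s\le2E_s$ such that, on $[0,T_*]$,
\[
\mathcal E_s'+cQ_s\le C\Phi E_s .
\]
\end{lemma}

\begin{proof}
Let $X_s=\langle\tb\cdot\nabla w,v\rangle_{s-1}$, so that $|X_s|\le|\tb|E_s$. Since $\|\tb\cdot\nabla w\|_{s-1}=\|Rw\|_s$, system \eqref{vw} gives
\begin{align*}
\tfrac12E_s'+\|v\|_{s+1}^2&=\langle F,v\rangle_s+\langle G,w\rangle_s\le\|F\|_{s-1}\|v\|_{s+1}+\langle G,w\rangle_s,\\
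X_s'&\ge\|Rw\|_s^2-\|Rw\|_s\big(\|v\|_{s+1}+\|F\|_{s-1}\big)-C\|v\|_s\big(\|v\|_s+\|G\|_{s-1}\big).
\end{align*}
For a small fixed $\eta>0$, the functional $\mathcal E_s=E_s-\eta X_s$ therefore satisfies
\begin{equation}\label{basic}
\mathcal E_s'+cQ_s\le C\big(\|F\|_{s-1}^2+\|G\|_{s-1}^2\big)+2|\langle G,w\rangle_s| .
\end{equation}
Since $f\cdot\nabla g$ is the divergence of a tensor product when $\nabla\cdot f=0$, \eqref{prod} gives $\|F\|_{s-1}^2+\|G\|_{s-1}^2\le CW^2E_s$. This suffices in (A)--(C).

In (A), \eqref{prod} and \eqref{tr2} give
\[
|\langle G,w\rangle_s|\le C[u]_1\|b\|_s^2+C[b]_0\|u\|_{s+1}\|b\|_s .
\]
In (B) and (C) we have $|\langle b\cdot\nabla b,u\rangle_s|\le C[b]_0\|b\|_{s+1}\|u\|_s$. We bound $\langle u\cdot\nabla u,u\rangle_s$ by \eqref{tr2} in (B) and by \eqref{n3} in (C). In all three cases
\begin{equation}\label{Gw}
|\langle G,w\rangle_s|\le C\Phi E_s+C(\Phi E_s)^{1/2}Q_s^{1/2},
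\end{equation}
and Young's inequality completes the proof.

In (D), \eqref{prod} and \eqref{n2} give
\[
\|F\|_{s-1}+\|G\|_{s-1}\le C\big([u]_0+[Rb]_1\big)E_s^{1/2}+C[b]_1Q_s^{1/2}.
\]
By \eqref{n4} with $(f,g)=(u,b)$, inequality \eqref{Gw} holds with the additional term $C[b]_0Q_s$. Since $m>2$, we have $[b]_1\le C\eps_1$. For small $\eps_1$, the left side of \eqref{basic} absorbs the additional multiples of $Q_s$.
\end{proof}

\begin{lemma}\label{lem:decay}
We have $\sup_{[0,T_*]}E_m+\int_0^{T_*}Q_m\dd t\le C\eps^2$. If $\tb\in\D_r$, then
\begin{equation}\label{Edecay}
E_s(t)+\int_t^{T_*}Q_s\dd\tau\le C\eps^2(1+t)^{-\frac{m-s}{\kappa}},\qquad0\le s\le m,\quad0\le t\le T_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $s\in\{0,m\}$. By \eqref{boot} and Lemma \ref{lem:energy}, for a suitable $C$ the function $Y_s=\mathcal E_s\exp(-C\int_0^t\Phi)$ is comparable to $E_s$ and satisfies $Y_s'+cQ_s\le0$. The case $s=m$ is the first assertion.

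If $\tb\in\D_r$, H\"older's inequality gives
\[
Q_0\ge cE_{-\kappa}\ge cE_0^{1+\kappa/m}E_m^{-\kappa/m}.
\]
Thus $y=Y_0/\eps^2$ satisfies $y'\le-cy^{1+\kappa/m}$ and $y(0)\le2$, so $y\le C(1+t)^{-m/\kappa}$. Also $\int_t^{T_*}Q_0\le CY_0(t)$. This is \eqref{Edecay} for $s=0$. The general case follows from $E_s\le E_0^{1-s/m}E_m^{s/m}$, the same inequality for $Q_s$, and H\"older's inequality in time.
\end{proof}

\subsection{Proof of the nonlinear stability result}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
If \eqref{boot} holds and $\eps$ is small enough, independently of $T_*$, then $\int_0^{T_*}\Phi\dd t\le C\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction in (A)--(C).} Choose $\rho>\kappa$ so close to $\kappa$ that
\[
\beta:=\begin{cases}m-\rho&\text{in (A)},\\ m-\rho-\kappa-1&\text{in (B)},\\ m-\rho-1&\text{in (C)}\end{cases}
\]
is positive. By \eqref{sd1},
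\begin{equation}\label{WQ}
[u]_j+[b]_j\le CQ_{\rho+j}^{1/2}\qquad\text{for every }j .
\end{equation}
Hence the quadratic terms in $\Phi$ are at most $CQ_m$, and their integral is at most $C\eps^2$. It remains to integrate the linear term $\Gamma$, which is $[u]_1$ in (A) and (B), and $[Ru]_1$ in (C).

For $T=1,2,4,\dots$ put $t_0=T-1$, $I=[t_0,2T-1]\cap[0,T_*]$ and $N=T^{1/(2\kappa)}$, and consider only nonempty $I$. By \eqref{Edecay},
\begin{equation}\label{dyadic}
\sup_IE_s^{1/2}+\Big(\int_IQ_s\dd t\Big)^{1/2}\le C\eps N^{s-m},\qquad0\le s\le m .
\end{equation}
It suffices to prove
\begin{equation}\label{goal}
\int_I\Gamma\dd t\le C\eps N^{-\beta},
\end{equation}
because the right side is summable over dyadic $T$.

\emph{Step 2: case (B).} By \eqref{WQ} and \eqref{dyadic},
\[
\int_I[u]_1\dd t\le CT^{1/2}\Big(\int_IQ_{\rho+1}\dd t\Big)^{1/2}\le C\eps N^{\kappa+\rho+1-m}=C\eps N^{-\beta}.
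\]

\emph{Step 3: the restarted Duhamel estimate.} In (A) and (C), put $\sigma=\rho/2$, so that $\sigma>\frac n2\ge1$ and $\sigma+1<\rho$. Define
\[
Z_j=\int_I\big([v]_{j+1}+[Rw]_j\big)\dd t .
\]
We take $j\in\{-1,0\}$ in (A) and $j\in\{0,1\}$ in (C). Then $\sigma+j$, $\sigma+j+1$ and $\rho+j$ all lie in $[0,m]$. We have
\[
\gamma_k\tau_k=\min(\gamma_kT,\gamma_k^{-1})\le T^{1/4}\gamma_k^{-1/2}\le N^\sigma\gamma_k^{-1/2}.
\]
Multiply \eqref{mode} by $|k|^j$ and sum. Using \eqref{sd2}, the bound $[v]_{j-1}\le C\|v\|_{\sigma+j}$, and \eqref{dyadic} at $t_0$, we obtain
\begin{equation}\label{Z}
Z_j\le C\eps N^{\rho+j-m}+C\int_I[F]_{j-1}\dd t+CN^\sigma\int_I\|G\|_{\sigma+j}\dd t .
\end{equation}
In (A), $[F]_{j-1}\le[u\otimes u]_j+[b\otimes b]_j$, which we estimate by \eqref{prod} if $j=0$ and by \eqref{sd3} if $j=-1$. In (C), $[F]_{j-1}\le2[u\otimes b]_j$, which we estimate by \eqref{prod}. In every case \eqref{WQ} gives $[F]_{j-1}\le CQ_\rho^{1/2}Q_{\rho+j}^{1/2}$. Hence
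\begin{equation}\label{Fint}
\int_I[F]_{j-1}\dd t\le C\eps^2N^{\rho+j-m}.
\end{equation}

\emph{Step 4: case (A).} By \eqref{prod} and \eqref{WQ},
\[
\|G\|_{\sigma+j}\le C[b]_0\|u\|_{\sigma+j+1}+C[u]_0\|b\|_{\sigma+j+1}\le CQ_\rho^{1/2}Q_{\sigma+j}^{1/2}+C[u]_0E_{\sigma+j+1}^{1/2}.
\]
Since $\int_I[u]_0\dd t\le Z_{-1}$, estimates \eqref{dyadic}, \eqref{Z} and \eqref{Fint} yield
\[
Z_j\le C\eps N^{j-\beta}(1+NZ_{-1}),\qquad j=-1,0 .
\]
The case $j=-1$ gives $NZ_{-1}\le C\eps(1+NZ_{-1})$, so $NZ_{-1}\le1$ for small $\eps$. The case $j=0$ then gives $\int_I[u]_1\dd t\le Z_0\le C\eps N^{-\beta}$.

\emph{Step 5: case (C).} By \eqref{prod}, \eqref{n1} and \eqref{WQ},
\begin{align*}
\|G\|_{\sigma+j}&\le C[b]_0\|b\|_{\sigma+j+1}+C[u]_0\|Ru\|_{\sigma+j+1}+C[Ru]_0\|u\|_{\sigma+j+1}\\
&\le CQ_\rho^{1/2}Q_{\sigma+j+1}^{1/2}+C[Ru]_0E_{\sigma+j+1}^{1/2}.
\end{align*}
The first term has integral at most $C\eps^2N^{\rho-m}N^{\sigma+j+1-m}\le C\eps^2N^{\sigma+j-m}$, because $\rho+1<m$. Also $\int_I[Ru]_0\dd t\le Z_0$. Hence
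\[
Z_j\le C\eps N^{j-1-\beta}(1+NZ_0),\qquad j=0,1 .
\]
As before, $NZ_0\le1$, and then $\int_I[Ru]_1\dd t\le Z_1\le C\eps N^{-\beta}$. This completes the proof of \eqref{goal}.

\emph{Step 6: case (D).} Since $m>2$, we have $[u]_1^2+[Rb]_1^2\le CQ_m$ and $[b]_1+\|b\|_2\le C\eps$. Apply \eqref{mode} on $[0,T_*]$, multiply by $\gamma_k$, and use $\gamma_k^2\tau_k\le1$. This gives
\[
Z:=\int_0^{T_*}\big([Ru]_1+[R^2b]_0\big)\dd t\le C\eps+C\int_0^{T_*}\big([RF]_{-1}+[G]_0\big)\dd t .
\]
By \eqref{prod}, \eqref{n5} and \eqref{n6}, the last integrand is at most
\[
C\big([u]_0^2+[R^2b]_0\|b\|_2+[Ru]_1[b]_1+[u]_1[Rb]_1\big)\le CQ_m+C\eps\big([Ru]_1+[R^2b]_0\big).
\]
Thus $Z\le C\eps+C\eps Z$, and so $Z\le C\eps$. No lower bound on $\gamma_k$ was used.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For small $\eps$, Lemmas \ref{lem:decay} and \ref{lem:key} strictly improve both inequalities in \eqref{boot}. By continuity, \eqref{boot} holds for every $T_*$. The Galerkin approximations therefore satisfy the conclusions of Lemma \ref{lem:decay} for all time.

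Their time derivatives are bounded in $H^{m-2}$, so a subsequence converges in $C_{\rm loc}([0,\infty);H^{m'})$ for every $m'<m$. The limit solves \eqref{mhd} and obeys the bounds stated in the theorem. In all four cases $m>\frac n2+1$, so the $L^2$ uniqueness estimate identifies the limit with the maximal solution. That solution is then bounded in $H^m$, and hence global.
\end{proof}

\section{Nonlinear instability}

In this section we assume the hypotheses of Theorem \ref{thm:inst} and fix $0<\delta<1$. It suffices to find data of norm at most $3\delta$. We choose, in order, a large number $S>1$, a background shear, and a large frequency $M$.

\subsection{Shear solutions}

Since $\tb\notin\D_r$ is nonresonant, there is a sequence of lattice vectors $k$ along which
\begin{equation}\label{seq}
|k|\to\infty,\qquad a=\tb\cdot k\ne0,\qquad\gamma|k|^\kappa\to0,\qquad\text{where }\gamma=\gamma_k .
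\end{equation}
For large $k$ the root $z_+=-\lambda$ is real, with $\lambda(|k|^2-\lambda)=a^2$ and $\gamma^2\le\lambda\le2\gamma^2$. Put $y=k\cdot x$ and $\alpha=\delta|k|^{-m}$. For a unit vector $\be\perp k$, define
\begin{equation}\label{shear}
\bar w=\alpha\e^{-\lambda t}\sin y\ \be,\qquad\bar v=\alpha\frac\lambda a\e^{-\lambda t}\cos y\ \be .
\end{equation}
All quadratic terms vanish, so \eqref{shear} defines an exact solution $(\bar u,\bar b)$ of \eqref{mhd}. Since $\lambda/|a|\le2\gamma/|k|\le1$ for large $k$, its $H^m$ norm is at most $\delta$ at all times.

\begin{remark}
Suppose instead that $\tb\in\D_r$ and $\liminf|k|^r|\tb\cdot k|<\infty$. Along suitable $k$, the time $t=1/\lambda$ is at least $c|k|^{2\kappa}$, and at that time $\|\bar w\|_s\ge c\delta\,t^{-(m-s)/(2\kappa)}$. The exponent in \eqref{decay} is then optimal for the nonlinear system itself.
\end{remark}

Write $\bar B=\tb+\bar b$ and $D_t=\partial_t+\bar u\cdot\nabla$. For a unit vector $\xi$ with $\be\cdot\xi\ne0$, let
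\[
\Theta(t,x)=\xi\cdot\Big(x-\int_0^t\bar u(\tau,x)\dd\tau\Big).
\]
Then $D_t\Theta=D_ty=0$. The gradient $\nabla\Theta$ depends only on $(t,y)$, and $|\nabla\Theta|\ge|\be\cdot\xi|>0$.

\begin{lemma}\label{lem:geo}
Given $S>1$, we can choose $k$, $\be$, a vector $\xi$ parallel to a lattice vector, a time $T$ and an open arc $J\subset\mr/2\pi\mz$ such that
\begin{equation}\label{geo}
\inf_{y\in J}|\nabla\Theta(T,y)|>S,\qquad\int_0^T\sup_{y\in J}\frac{|\bar B\cdot\nabla\Theta|^2}{|\nabla\Theta|^2}\dd t<\frac1{100}.
\end{equation}
If $n\ge3$, we can take $\xi=\be$.
\end{lemma}

\begin{proof}
Lattice directions are dense in the unit circle, and also in the unit sphere of the rational hyperplane orthogonal to $k$. By continuity, with $k$ and $T$ fixed, it suffices to verify \eqref{geo} at one point $y_0$, without requiring $\xi$ to be a lattice direction.

In (A$'$) we have $\bar u=\bar v$ and $\bar b=\bar w$. With $\xi=\be$,
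\[
\nabla\Theta=\be+\frac\alpha a(1-\e^{-\lambda t})\sin y\ k,\qquad\bar B\cdot\nabla\Theta=\tb\cdot\be+\alpha\sin y .
\]
The hyperplane orthogonal to $k$ has dimension at least two, and the projection of $\tb$ onto it has length $(|\tb|^2-\gamma^2)^{1/2}>\alpha$ for large $k$. We can therefore choose $\be$ with $\tb\cdot\be=-\alpha$. Take $y_0=\pi/2$ and $T=1/\lambda$. Then $\bar B\cdot\nabla\Theta=0$ at $y_0$ for all $t$, and
\[
|\nabla\Theta(T,y_0)|\ge\frac\alpha{2\gamma}=\frac{\delta}{2\gamma|k|^m}\to\infty
\]
by \eqref{seq}, because $m\le\kappa$.

In (B$'$) and (C$'$) we have $\bar u=\bar w$ and $\bar b=\bar v$. Take $\xi\perp\tb$ and put $\omega(t)=(1-\e^{-\lambda t})/\lambda$. Then
\[
\nabla\Theta=\xi-(\be\cdot\xi)\alpha\,\omega(t)\cos y\ k,\qquad
\bar B\cdot\nabla\Theta=(\be\cdot\xi)\alpha\cos y\,\Big(\frac\lambda a\e^{-\lambda t}-a\,\omega(t)\Big).
\]
Let $g=|\be\cdot\xi|\alpha|k|$ and $T=4S/g$. Choose $y_0\in\{0,\pi\}$ so that $(\be\cdot\xi)(k\cdot\xi)\cos y_0\le0$. At $y_0$, for $t\le T$,
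\[
|\nabla\Theta|\ge\xi\cdot\nabla\Theta\ge1,\qquad|\bar B\cdot\nabla\Theta|\le2\gamma+gT\gamma\le6S\gamma .
\]
If $\lambda T\le1$, then $\omega(T)\ge T/2$, and so $|\nabla\Theta(T,y_0)|\ge2S-1>S$. Both parts of \eqref{geo} therefore hold at $y_0$ once $\gamma^2T$ is small enough. It remains to arrange that $\gamma^2/g\to0$.

In (B$'$) take $\be=\xi$ orthogonal to both $k$ and $\tb$. Then $\gamma^2/g=\gamma^2|k|^{m-1}/\delta\to0$, because $m-1\le2\kappa$. In (C$'$) we necessarily have $|\be\cdot\xi|=\gamma/|\tb|$. Then $\gamma^2/g=|\tb|\gamma|k|^{m-1}/\delta\to0$, because $m-1\le\kappa$.
\end{proof}

\subsection{Wave packets}

Fix the objects given by Lemma \ref{lem:geo}. From now on, constants may depend on them and on $\delta$, but not on $M$. We let $M\to\infty$ through values with $M\xi\in\mz^n$.

Let $\mathcal V_M$ be the space of functions with spectrum in $\pm M\xi+\mz k$. It is preserved by Fourier multipliers and by multiplication by smooth functions of $y$. Each of its frequencies has length at least $M|\be\cdot\xi|$, so
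\begin{equation}\label{VM}
\|f\|_{-1}\le CM^{-1}\|f\|_0\qquad(f\in\mathcal V_M).
\end{equation}
For any smooth $h(y)$, the function $h^2\cos(2M\Theta)$ has zero mean. Hence $h\cos M\Theta$ and $h\sin M\Theta$ both have $L^2$ norm $\|h\|_{L^2}/\sqrt2$.

Choose a real $\chi\in C_c^\infty(J)$ with $\|\chi\|_{L^2}=\sqrt2$, and set
\[
\psi=\chi(y)\cos(M\Theta)\in\mathcal V_M .
\]
Then $D_t\psi=0$ and $\|\psi(t)\|_0=1$. Since $\psi(0)=\chi(y)\cos(M\xi\cdot x)$, dominated convergence in the Fourier series of $\chi$ gives
\begin{equation}\label{psi0}
\|\psi(0)\|_s=(1+o(1))M^s\qquad(s\ge0).
\end{equation}

For smooth $h(t,y)$ and $V=h\nabla\Theta/|\nabla\Theta|^2$ we have
\[
h\cos M\Theta=M^{-1}\nabla\cdot(V\sin M\Theta)-M^{-1}(\nabla\cdot V)\sin M\Theta .
\]
By \eqref{VM}, uniformly on $[0,T]$,
\[
\|h\cos M\Theta\|_{-1}\le\frac1{\sqrt2\,M}\Big\|\frac h{|\nabla\Theta|}\Big\|_{L^2}+O(M^{-2}),
\]
and the same bound holds for $h\sin M\Theta$. We apply this to $\psi$ and to
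\[
\bar B\cdot\nabla\psi=a\chi'\cos M\Theta-M\chi\,(\bar B\cdot\nabla\Theta)\sin M\Theta .
\]
By \eqref{geo}, the result is
\begin{equation}\label{psiT}
\|\psi(T)\|_{-1}\le\frac{1+o(1)}{MS},\qquad\int_0^T\|\bar B\cdot\nabla\psi\|_{-1}^2\dd t\le\frac1{100}+o(1).
\end{equation}

\begin{lemma}\label{lem:packet}
The following hold for large $M$.

(i) Let $\varphi,\theta\in\mathcal V_M$ be smooth on $[0,T]$ and solve
\begin{equation}\label{scalar}
D_t\varphi-\Delta\varphi=\bar B\cdot\nabla\theta+f_1,\qquad D_t\theta=\bar B\cdot\nabla\varphi+f_2,\qquad(\varphi,\theta)(0)=(0,\psi(0)),
\end{equation}
where $\|f_1\|_{-1}+\|f_2\|_0\le CM^{-1}(\|\varphi\|_0+\|\theta\|_0)$. Then $\|\theta(T)-\psi(T)\|_0\le\frac15$.

(ii) If $\zeta$ has zero mean and $\|\zeta-\psi(T)\|_0\le\frac14$, then $\|\zeta\|_s\ge\frac12(MS/5)^s$ for all $s>0$.
\end{lemma}

\begin{proof}
(i) Put $Y=\|\varphi\|_0^2+\|\theta-\psi\|_0^2$. The fields $\bar u$ and $\bar B$ are divergence free and $D_t\psi=0$, so
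\[
\tfrac12Y'+\|\varphi\|_1^2=\langle\bar B\cdot\nabla\psi+f_1,\varphi\rangle_0+\langle f_2,\theta-\psi\rangle_0 .
\]
Hence $Y'\le\|\bar B\cdot\nabla\psi\|_{-1}^2+CM^{-1}(1+Y)$. Since $Y(0)=0$, Gronwall's inequality and \eqref{psiT} give $Y(T)\le\frac1{100}+o(1)$.

(ii) Let $\Pi$ project onto frequencies of length at most $MS/5$. By \eqref{psiT}, $\|\Pi\psi(T)\|_0\le\frac15+o(1)\le\frac14$. Therefore $\|(1-\Pi)\zeta\|_0\ge\frac12$.
\end{proof}

\subsection{Proof of the instability result}

\begin{proof}[Proof of Theorem \ref{thm:inst} for $n\ge3$]
Let $(\varphi,\theta)$ be the global smooth solution of the linear system \eqref{scalar} with $f_1=f_2=0$. The coefficients depend only on $(t,y)$, so the solution stays in $\mathcal V_M$. Choose a unit vector $\mathbf d$ orthogonal to $k$ and to $\xi=\be$, and set
\[
v=\bar v+\delta M^{-m}\varphi\,\mathbf d,\qquad w=\bar w+\delta M^{-m}\theta\,\mathbf d .
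\]
The operator $\mathbf d\cdot\nabla$ annihilates $\bar v$, $\bar w$, $\varphi$ and $\theta$. Thus $v$ and $w$ are divergence free, and on these fields $u\cdot\nabla=\bar u\cdot\nabla$ and $(\tb+b)\cdot\nabla=\bar B\cdot\nabla$. It follows that $(v,w)$ is an exact global solution of \eqref{mhd} with constant pressure.

By \eqref{psi0}, its initial norm is at most $3\delta$ for large $M$. By Lemma \ref{lem:packet},
\[
\|w(T)\|_m\ge\tfrac\delta2(S/5)^m-\delta .
\]
This exceeds $1/\delta$ if $S$ was chosen large enough in terms of $\delta$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inst} for $n=2$]
Let $(u^L,b^L)$ be the divergence-free, mean-zero solution of the linearization of \eqref{mhd} about the shear,
\begin{align*}
D_tu^L+u^L\cdot\nabla\bar u+\nabla P^L&=\bar B\cdot\nabla b^L+b^L\cdot\nabla\bar b,\\
D_tb^L+u^L\cdot\nabla\bar b-\Delta b^L&=\bar B\cdot\nabla u^L+b^L\cdot\nabla\bar u,
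\end{align*}
with $\curl u^L(0)=\psi(0)$ and $b^L(0)=0$. Its components lie in $\mathcal V_M$. The usual energy estimates, together with \eqref{VM}, \eqref{psi0} and interpolation, give
\begin{equation}\label{lin}
\sup_{[0,T]}\|(u^L,b^L)\|_s\le C_sM^{s-1}\qquad(s\ge0).
\end{equation}
The functions $\theta=\curl u^L$ and $\varphi=\curl b^L$ solve \eqref{scalar} with
\[
f_2=b^L\cdot\nabla\curl\bar b-u^L\cdot\nabla\curl\bar u .
\]
The term $f_1$ is a linear combination of $u^L$, $b^L$ and their first derivatives, with smooth coefficients depending on $(t,y)$. By \eqref{VM}, Lemma \ref{lem:packet}(i) applies, and $\|\theta(T)-\psi(T)\|_0\le\frac15$.

Put $A=\delta M^{1-m}$ and $(u^a,b^a)=(\bar u,\bar b)+A(u^L,b^L)$. Let $(u,b)$ be the smooth solution of \eqref{mhd} with data $(u^a,b^a)(0)$. By \eqref{psi0}, these data have norm at most $3\delta$ for large $M$. Suppose, for a contradiction, that for arbitrarily large $M$ we have $\|(u,b)\|_m\le1/\delta$ throughout the lifespan. These solutions are then global.

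The inequality $\|f\|_{L^\infty}\le C\|f\|_0^{1/2}\|f\|_2^{1/2}$ and \eqref{lin} give $\|(u^L,b^L)\|_{L^\infty}\le C$ and $\|\nabla(u^L,b^L)\|_{L^\infty}\le CM$. Hence $(u^a,b^a)$ solves \eqref{mhd} up to an error of $L^2$ norm at most $CA^2$. Moreover $\|\nabla(u^a,b^a)\|_{L^\infty}\le C$, because $m>2$. The $L^2$ energy estimate for the difference now gives
\[
\|(u-u^a)(T)\|_0\le CA^2\le CM^{2-2m}=o(M^{-m}).
\]
Since $\|(u-u^a)(T)\|_m\le C$, interpolation yields $\|(u-u^a)(T)\|_1=o(M^{1-m})=o(A)$.

Consequently $\zeta=A^{-1}\curl(u-\bar u)(T)$ satisfies $\|\zeta-\psi(T)\|_0\le\frac14$ for large $M$. By Lemma \ref{lem:packet}(ii),
\[
\|u(T)\|_m\ge A\|\zeta\|_{m-1}-\delta\ge\tfrac\delta2(S/5)^{m-1}-\delta .
\]
If $S$ was chosen large enough in terms of $\delta$ and $m$, this exceeds $1/\delta$, which is the desired contradiction.
\end{proof}

\end{document}
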